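\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Approximating Graphic Multi-Path TSP Greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-Path TSP extends the path version of the Traveling Salesman Problem to many source-sink pairs, whose walks must jointly visit all vertices. For graphic metrics, Alimi, Dahlmeier, M\"omke, Pabst and Vargas Koch [2025] obtained a $2$-approximation by solving a linear program, sampling paths from its solution, and derandomizing.
We prove their theorem with a greedy algorithm. It routes the pairs one after another, each along a path with as few already covered vertices as possible, and then picks up the remaining vertices by doubled edges. The analysis is a single counting argument and uses neither linear programming nor probability. It also recovers their upper bound of $2$ on the integrality gap.
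\end{abstract}

\section{Introduction}

Many routing problems ask for several vehicles to share the work of one traveling salesman. In Multi-Path TSP, vehicle $i\in[k]$ has to travel from a source $s_i$ to a sink $t_i$, every vertex has to be visited by some vehicle, and the total distance is to be minimized. The number $k$ of pairs is part of the input. An instance is \emph{graphic} if its distances are those of an unweighted graph $G=(V,E)$.

Alimi, Dahlmeier, M\"omke, Pabst and Vargas Koch~\cite[Theorem~1.1]{ADMPV} showed that graphic instances can be approximated within a factor of $2$. We give a simpler proof of this result, in the following form.

\begin{theorem}\label{thm:main}
Graphic Multi-Path TSP admits a deterministic $2$-approximation algorithm with running time $O(k(|V|+|E|))$.
\end{theorem}

The algorithm of~\cite{ADMPV} has two phases. It first selects one path per pair, and then attaches each missed vertex by a doubled edge. We take over this scheme, together with the idea of charging each edge of a walk to the vertex it leaves. The difference lies in the selection of the paths. In~\cite{ADMPV}, one solves an LP with exponentially many cut constraints, decomposes its solution into paths and cycles, samples paths, bounds the probability that a vertex is missed, and finally applies the method of conditional expectations. We replace all of these steps by one rule: \emph{route the next pair through as few covered vertices as possible.}

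The reason this works is that first visits are affordable, since the optimum also has to visit every vertex. Only repeated visits need to be controlled, and they come in two kinds. Those made by the greedy paths are paid for by the visits of the optimum \emph{inside} the set $X$ that these paths cover. Those made by the doubled edges, one per missed vertex, are paid for by the visits of the optimum \emph{outside} $X$. Thus first visits and repeated visits each cost at most the optimum.

The same count can be made against a fractional solution, so we also obtain the integrality gap bound of~\cite{ADMPV} (Corollary~\ref{cor:gap}).

\subsection{Further Related Work}

The monograph of Traub and Vygen~\cite{TV} surveys approximation algorithms for TSP and its variants, including Multi-Path TSP with a constant number of pairs. For arbitrary $k$ and general metrics, B\"ohm, Friggstad, M\"omke and Spoerhase~\cite{BFMS} improved the folklore factor $3$ to $1+2e^{-1/2}<2.214$.

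Factors below $2$ have recently been reached. For the special case in which $s_i=t_i$ for all $i$, Zhao, Liu and Xiao~\cite{ZLX} achieve $1+1/\sqrt2$ in general metrics. Dahlmeier, Luqu\'e, Pabst and Vargas Koch~\cite{DLPV} give a $1.9304$-approximation for Graphic Multi-Path TSP, which combines the sampling procedure of~\cite{ADMPV} with a parity correction. Alimi and Ruderer~\cite{AR} achieve $1.8833$ in general metrics. On the way, they prove the factor $2$ for general metrics by sampling from a tree decomposition of an LP solution and doubling a connecting forest. We do not improve on these ratios. However, the algorithms of~\cite{ADMPV,AR,BFMS,DLPV} for Multi-Path TSP all round a linear program, and we are not aware of an earlier proof of Theorem~\ref{thm:main} that avoids this.

Our rule follows a familiar pattern. Routing requests one at a time along shortest paths, with lengths that grow with the load, is standard in online routing~\cite{AAFPW}. Comparing each greedy choice with the corresponding optimal choice, evaluated at the final state of the algorithm, is also how one analyzes the locally greedy algorithm of Fisher, Nemhauser and Wolsey~\cite{FNW}. No result of these papers is needed below.

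\section{Problem Formulation}

As in~\cite{ADMPV}, we work with walks in the graph itself rather than with its metric completion.

\medskip
\noindent\textsc{Graphic Multi-Path TSP}
\begin{description}
\item[Input:] An undirected graph $G=(V,E)$ and $k\ge1$ pairs of vertices $(s_1,t_1),\dots,(s_k,t_k)$. Pairs may share vertices, and $s_i=t_i$ is allowed.
\item[Question:] Find walks $F_1,\dots,F_k$ of minimum total length such that $F_i$ leads from $s_i$ to $t_i$ and each vertex lies on at least one of them.
\end{description}

An instance is feasible exactly if no pair is split between two components of $G$ and every component contains a pair. The components can then be handled separately, so we take $G$ to be connected. We write $\OPT$ for the optimal value, $R$ for the set of all sources and sinks, and $N:=V\setminus R$ for the set of \emph{non-terminals}.

A walk $W=(v_0,\dots,v_\ell)$ consists of $|W|=\ell$ \emph{steps}, where the $j$-th step \emph{starts} at $v_{j-1}$. A \emph{path} is a walk without repeated vertices, possibly with $\ell=0$. For $X\subseteq V$, let
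\[
c_X(W):=\text{the number of steps of $W$ that start at a vertex of $X$}.
\]
Let $G'=(V,A)$ be the digraph containing both orientations of each edge. Then $c_X(W)$ is the length of $W$ in $G'$ if arcs with tail in $X$ have length $1$ and all other arcs have length $0$. In particular, the minimum of $c_X$ over all $s$-$t$ walks is attained by a path. Such a path is found in linear time by breadth-first search for $0/1$ lengths.

\section{Graphic Multi-Path TSP}

We now state the algorithm and prove Theorem~\ref{thm:main}. In the routing phase, $X_i$ is the set of vertices that are terminals or lie on one of the first $i$ paths. The order of the pairs and all tie-breaking are arbitrary.

\begin{algorithm}[ht]
\caption{Greedy algorithm for Graphic Multi-Path TSP}\label{alg:greedy}
\begin{algorithmic}[0]
\State \textbf{Input:} A connected graph $G=(V,E)$ and pairs $(s_1,t_1),\dots,(s_k,t_k)$.
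\State \textbf{Output:} An $s_i$-$t_i$ walk $F_i$ for each $i\in[k]$, jointly covering $V$.
\smallskip
\State \textbf{Routing Phase:}
\State Set $X_0:=R$.
\For{$i=1,\dots,k$}
  \State Let $P_i$ be an $s_i$-$t_i$ path minimizing $c_{X_{i-1}}(P_i)$.
  \State Set $X_i:=X_{i-1}\cup V(P_i)$ and $F_i:=P_i$.
\EndFor
\smallskip
\State \textbf{Reconnection Phase:}
\While{some vertex lies on none of the walks}
  \State Find an edge $\{w,v\}$ such that $w$ lies on some walk $F_i$ and $v$ lies on no walk.
  \State Replace one occurrence of $w$ in $F_i$ by $w,v,w$.
\EndWhile
\State \Return $F_1,\dots,F_k$
\end{algorithmic}
\end{algorithm}

From now on, $X:=X_k$ is the set of vertices covered by the paths $P_1,\dots,P_k$, and $Y:=V\setminus X\subseteq N$ is the set of vertices they miss.

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:greedy} can be implemented in time $O(k(|V|+|E|))$ and returns a feasible solution of cost $\sum_{i}|P_i|+2|Y|$.
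\end{lemma}

\begin{proof}
In the reconnection phase, the required edge exists because $G$ is connected. Each iteration keeps the endpoints of all walks, adds two steps, and covers one more vertex of $Y$. This gives feasibility and the cost. The routing phase consists of $k$ linear-time searches. With the walks stored as linked lists, the reconnection phase is one further breadth-first search, started from $X$.
\end{proof}

\subsection{Approximation Guarantee}

The next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:approx}
The output of Algorithm~\ref{alg:greedy} costs at most $\OPT+|N|\le 2\cdot\OPT$.
\end{lemma}

\begin{proof}
Let $W_1,\dots,W_k$ be an optimal solution. Every non-terminal is an inner vertex of some $W_i$, so at least one step of this solution starts there. Hence $|N|\le\OPT$. Moreover, at least $|Y|$ of its steps start outside $X$, that is,
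\begin{equation}\label{eq:opt}
\sum_{i}c_X(W_i)\le \OPT-|Y|.
\end{equation}
The greedy choice and the inclusion $X_{i-1}\subseteq X$ give
\begin{equation}\label{eq:greedy}
c_{X_{i-1}}(P_i)\le c_{X_{i-1}}(W_i)\le c_X(W_i).
\end{equation}
The steps of the path $P_i$ that are not counted by $c_{X_{i-1}}(P_i)$ start at distinct vertices of $X_i\setminus X_{i-1}$. Since the sets $X_i\setminus X_{i-1}$ partition $N\setminus Y$, there are at most $|N|-|Y|$ such steps over all $i$. Therefore
\begin{equation}\label{eq:cost}
\sum_{i}|P_i|+2|Y|\;\le\;\sum_{i}c_{X_{i-1}}(P_i)+|Y|+|N|.
\end{equation}
By \eqref{eq:greedy} and \eqref{eq:opt}, the right-hand side is at most $\OPT+|N|$.
\end{proof}

The bound is attained when $G$ is a cycle on $n$ vertices, $k=1$ and $s_1=t_1$. There $\OPT=n$, and the algorithm pays $2n-2$, which is within one of $\OPT+|N|=2n-1$. So the factor $2$ is asymptotically tight for this algorithm.

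\subsection{Integrality Gap}

This subsection is not needed for Theorem~\ref{thm:main}. It shows that our algorithm also meets the LP-relative guarantee of~\cite{ADMPV}.

Call $x_1,\dots,x_k\in\mathbb{R}_{\ge0}^A$ a \emph{fractional solution} if each $x_i$ is an $s_i$-$t_i$ flow of value $1$ in $G'$ (a circulation if $s_i=t_i$), and the total outflow $z_v:=\sum_i x_i(\delta^+(v))$ is at least $1$ at every $v\in N$. Here $\delta^+(v)$ is the set of arcs with tail $v$. The \emph{value} of the solution is $\sum_i\sum_{a\in A}x_{i,a}=\sum_{v\in V}z_v$. The LP of~\cite[Section~2]{ADMPV} minimizes this value subject to these and further constraints.

\begin{corollary}\label{cor:gap}
The output of Algorithm~\ref{alg:greedy} costs at most twice the value of any fractional solution. In particular, the LP of~\cite{ADMPV} has integrality gap at most $2$ on graphic instances.
\end{corollary}

\begin{proof}
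Fix $i$, and let $d(v)$ be the distance from $s_i$ to $v$ under $c_{X_{i-1}}$. Along an arc $(u,v)$, the difference $d(v)-d(u)$ is at most $1$ if $u\in X$ and at most $0$ otherwise. Flow conservation thus gives the following analogue of~\eqref{eq:greedy}:
\[
c_{X_{i-1}}(P_i)=d(t_i)-d(s_i)=\sum_{a=(u,v)\in A}x_{i,a}\bigl(d(v)-d(u)\bigr)\le\sum_{u\in X}x_i(\delta^+(u)).
\]
Inserting this into~\eqref{eq:cost} and using $z_v\ge1$ on $N\supseteq Y$, we bound the cost by
\[
\sum_{v\in X}z_v+|Y|+|N|\;\le\;\sum_{v\in V}z_v+|N|\;\le\;2\sum_{v\in V}z_v.\qedhere
\]
\end{proof}

\section{Conclusion}

The factor $2$ for Graphic Multi-Path TSP needs only $k+1$ graph searches and a count of repeated visits. The cycle example shows that going below $2$ with the same routing phase requires a better reconnection phase. It would be interesting to know whether greedy paths can replace the sampled paths in the algorithms of~\cite{AR,DLPV}, so as to give a factor below $2$ without linear programming.

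\end{document}
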